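\documentclass[10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\title{Diffusions with Measurable Oblique Reflection Need Not Exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct a reflected stochastic differential equation in a half-space which has no weak solution, although its diffusion matrix is uniformly elliptic and uniformly continuous and its reflection field is Borel and uniformly oblique. In every dimension $d\ge2$, we prove that a modulus of continuity $\omega$ for the diffusion matrix guarantees existence for all such fields if and only if $\int_0^1\omega(r)^2\,\frac{\diff r}{r}<\infty$.
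\end{abstract}

\section{Introduction}

Obliquely reflected diffusions are the probabilistic counterpart of the oblique derivative problem for elliptic equations, and they arise as scaling limits of queueing networks and other constrained systems. Their construction goes back to Watanabe \cite{Wat71} and to Stroock and Varadhan \cite{SV71}. It has since been extended to large classes of domains, see e.g.\ \cite{LS84,Cos92,DI93,NO10}. In all of these works the direction of reflection depends continuously on the boundary point, or is allowed to range over a cone at the points where it does not.

In the absence of a boundary no continuity is needed. By a theorem of Krylov \cite[Section 2.6]{Kry80}, every uniformly elliptic stochastic differential equation with bounded Borel coefficients has a weak solution. This paper determines when the reflection field, too, may be merely measurable.

To fix the setting, let $d\ge2$, $n=d-1$ and $H=\R^n\times[0,\infty)$. We write $z=(x,y)$ for the points of $H$ and identify $\partial H$ with $\R^n$. Let $a$ be a Borel field of symmetric $d\times d$ matrices on $H$ and let $b\colon\R^n\to\R^n$ be Borel. We always assume that, for some $\Lambda\ge1$,
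\begin{equation}\label{eq:ell}
\Lambda^{-1}I\le a\le\Lambda I,\qquad |b|\le\Lambda .
\end{equation}
The second condition says that the reflection field $(b,1)$ is uniformly oblique. We study the equation
\begin{equation}\label{eq:SDE}
Z_t=z_0+\int_0^t\sqrt{2a(Z_s)}\diff W_s+\int_0^t\big(b(X_s),1\big)\diff\ell_s,\qquad Z_t=(X_t,Y_t)\in H.
\end{equation}
A \emph{weak solution} consists of a Brownian motion $W$ and continuous adapted processes $Z$ and $\ell$ on some filtered probability space, such that \eqref{eq:SDE} holds, $\ell_0=0$, and $\ell$ is non-decreasing and increases only when $Y=0$.

For continuous $a$ and Lipschitz $b$ the problem is well posed by \cite{SV71}. Existence theorems which allow discontinuous coefficients were proved by Anulova \cite{Anu82} for equations with boundary conditions in a half-space, and by Rozkosz and S{\l}omi\'nski \cite{RS97} for normal reflection. For planar Brownian motion, Burdzy, Chen, Marshall and Ramanan \cite{BCMR17} admit arbitrary measurable angles of reflection. Their method uses conformal maps, and they leave higher dimensions for future work. If $a=I$, the trace of \eqref{eq:SDE} on the boundary is a Cauchy process with drift $b$. Noise and drift then have the same order, and this critical equation is treated in \cite{CMP20} for continuous $b$.

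Is \eqref{eq:ell} sufficient for the existence of a weak solution, at least if $a$ is uniformly continuous? To our knowledge this question has remained open. Krylov's argument rests on a bound for the time spent in sets of small measure, but $b$ is integrated against the local time $\ell$, to which that bound does not apply.

We show that the answer is no, and we find the exact amount of continuity that restores existence. By a \emph{modulus} we mean a bounded, continuous, non-decreasing and concave function $\omega\colon[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. It satisfies the \emph{square Dini condition} if
\begin{equation}\label{eq:Dini}
\int_0^1\omega(r)^2\,\frac{\diff r}{r}<\infty .
\end{equation}

\begin{theorem}\label{thm:main}
Let $d\ge2$ and let $\omega$ be a modulus.
\begin{enumerate}
\item[(i)] Suppose that \eqref{eq:Dini} fails, and let $0<\delta\le\frac12$. Then there are a Borel set $F\subset\R^n$ of Lebesgue measure zero and a field $a$ of diagonal matrices, smooth in the interior of $H$ and equal to $I$ on $\partial H$, with
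\[
|a(z)-I|\le\delta,\qquad |a(z)-a(z')|\le\omega(|z-z'|)\qquad\text{for all }z,z'\in H,
\]
such that the following holds. For $b=\delta\one_Fe_1$, equation \eqref{eq:SDE} has no weak solution on $[0,T]$, for any $T>0$ and any $z_0\in H$.
\item[(ii)] Suppose that \eqref{eq:Dini} holds. Let $a$ and $b$ be Borel coefficients satisfying \eqref{eq:ell} and
\begin{equation}\label{eq:bdry}
|a(z)-a(z')|\le\omega(|z-z'|)\qquad\text{for all }z\in H,\ z'\in\partial H .
\end{equation}
Then \eqref{eq:SDE} has a weak solution on $[0,\infty)$ for every $z_0\in H$. Moreover, every weak solution satisfies $\int\one_A(X_t)\diff\ell_t=0$ almost surely for each Borel set $A\subset\R^n$ of measure zero.
\end{enumerate}
\end{theorem}

Part (i) follows from Theorem \ref{thm:plane}, and part (ii) from Theorems \ref{thm:Krylov} and \ref{thm:exist}. If $\omega(r)=|\log r|^{-\vartheta}$ for small $r$, existence is thus guaranteed precisely when $\vartheta>\frac12$. Condition \eqref{eq:bdry} allows $a$ to be merely measurable away from the boundary, and no smallness of $b$ is required. We make no assertion about uniqueness.

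The square Dini condition is familiar from the Dirichlet problem. Elliptic operators with continuous coefficients can have singular harmonic measure, see \cite{CFK81} for divergence form and \cite{MMS82} for non-divergence form. For divergence form, Fabes, Jerison and Kenig \cite{FJK84} identified a square Dini condition as the sharp requirement for absolute continuity. Singularity alone does not prevent existence, since \eqref{eq:SDE} is well posed for every continuous $a$ and constant $b$. What we exploit is that the singular set on which the local time accumulates changes with the direction of reflection.

We prove (i) in the plane first. The matrix $a$ oscillates with frequency $\lambda_j$ and amplitude $\eps_j$ at distance $1/\lambda_j$ from the boundary. This gives $e^{i\lambda_jx}$ a small bias with respect to the local time, whose phase depends on $b$. We add these biases over many scales. Since $\sum\eps_j^2=\infty$, their sum dominates the quadratic errors. This comparison of a linear with a quadratic quantity underlies the singularity of Riesz products \cite[Section V.7]{Zyg59}, and a continuous version of it is used in \cite{SWZ20} to exclude a finite Bakry--\'Emery dimension for the fractional Laplacian. Here it yields a null set $F$ which carries all of the local time if the reflection is normal, and none of it if the reflection is tilted on $F$. Tilting the reflection on $F$ alone therefore leaves the local time nowhere to accumulate.

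For (ii) we bound the entropy of the boundary occupation measure. Its oscillation at a given scale is controlled by the oscillation of $a$ and by that of the local averages of $b$. The latter is square summable over the scales for every bounded $b$, provided that the averages are taken with respect to the occupation measure itself. Existence then follows by Krylov's approximation argument.

\section{Occupation Measures and It\^o's Formula}

The interior and boundary operators associated with \eqref{eq:SDE} are
\[
\cL u=\sum_{i,j=1}^d a_{ij}\,\partial_i\partial_ju,\qquad \cB u(x)=\partial_yu(x,0)+b(x)\cdot\nabla_xu(x,0).
\]
Consider a weak solution on $[0,T]$, and denote the stochastic integral in \eqref{eq:SDE} by $M$. For a stopping time $\tau\le T$ we define
\[
\mu(A)=\E\int_0^\tau\one_A(Z_t)\diff t,\qquad \rho(A)=\E\int_0^\tau\one_A(X_t)\diff\ell_t,\qquad \nu(A)=\PP(Z_\tau\in A)-\one_A(z_0).
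\]
Thus $\mu$ and $\nu$ live on $H$, and $\rho$ lives on $\R^n$. We write $B_R$ for the closed ball of radius $R$ about the origin, in $H$ or in $\R^n$. For $R>|z_0|+1$ we set $\tau_R=T\wedge\inf\{t:|Z_t|\ge R\}$.

\begin{lemma}\label{lem:Ito}
The measure $\rho$ is finite, and for all $u\in\mathcal C_b^2(H;\C)$
\begin{equation}\label{eq:Ito}
\int\cL u\diff\mu+\int\cB u\diff\rho=\int u\diff\nu .
\end{equation}
If $\tau=\tau_R$, then the three measures are supported in $B_R$, the identity holds for all $u\in\mathcal C^2(H;\C)$, and $\rho(\R^n)\le R$.
\end{lemma}

\begin{proof}
Skorokhod's lemma, applied to the last component of \eqref{eq:SDE}, gives
\begin{equation}\label{eq:Skor}
\ell_t=\sup_{s\le t}\,(Y_0+M^d_s)^- .
\end{equation}
Hence $\E\ell_T<\infty$, and \eqref{eq:Ito} is It\^o's formula after taking expectations. For the last assertion take $u=y$.
\end{proof}

The next lemma controls the time spent near a boundary point by the local time accumulated near that point.

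\begin{lemma}\label{lem:barrier}
Let $N=d\Lambda^2$, $x_0\in\R^n$ and $t(z)=|z-(x_0,0)|$. Then for all $s>0$
\[
\int\frac{\diff\mu}{(s+t)^{N+2}}\le C\int\frac{\diff\rho}{(s+t)^{N+1}}+C\int\frac{\diff|\nu|}{(s+t)^{N}},
\]
where $C$ depends only on $d$ and $\Lambda$.
\end{lemma}

\begin{proof}
Let $\zeta=z-(x_0,-s)$, so that $(s+t)/\sqrt2\le|\zeta|\le s+t$ on $H$. The function $u=|\zeta|^{-N}$ satisfies $|\cB u|\le C|\zeta|^{-N-1}$ and
\[
\cL u=N|\zeta|^{-N-2}\Big((N+2)\frac{\zeta\cdot a\zeta}{|\zeta|^2}-\operatorname{tr}a\Big)\ge\frac{2N}{\Lambda}|\zeta|^{-N-2}.
\]
Insert $u$ into \eqref{eq:Ito}.
\end{proof}

We also need Krylov's estimate \cite[Section 2.2, Theorem 4]{Kry80}. It states that a continuous martingale $\xi$ in $\R^d$ with $2\Lambda^{-1}I\le\diff\langle\xi\rangle/\diff t\le2\Lambda I$ satisfies $\E\int_0^\sigma|f(\xi_t)|\diff t\le C(d,\Lambda,R)\|f\|_{L^d}$, where $\sigma$ is its exit time from a ball of radius $R$.

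\begin{lemma}\label{lem:interior}
Let $\tau=\tau_R$. For all $\eta>0$ and all Borel functions $f\colon H\to[0,1]$,
\[
\int f\diff\mu\le C(1+\eta^{-2})\|f\|_{L^d(B_R)}+C\eta,
\]
where $C$ depends only on $d$, $\Lambda$, $R$ and $T$.
\end{lemma}

\begin{proof}
Choose $u=u(y)$ of class $\mathcal C^2$ with $u(0)=u'(0)=0$ and $\one_{[0,2\eta]}\le u''\le\one_{[0,3\eta]}$. Then $\cB u=0$ and $0\le u\le3\eta y$, so \eqref{eq:Ito} gives $\mu(\{y\le2\eta\})\le C\eta$.

The remaining time is covered by the successive intervals which start when $Y\ge2\eta$ and end when $Y=\eta$. On each of them $\ell$ is constant, so Krylov's estimate applies conditionally on the past. Over a completed interval $M^d$ changes by at least $\eta$. The expected number of intervals starting before $\tau$ is therefore at most $1+2\Lambda T\eta^{-2}$.
\end{proof}

\section{Proof of the Main Result}

We begin with the counterexample. We then prove an estimate for $\rho$ under the square Dini condition and use it to construct solutions.

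\subsection{The Planar Counterexample}

\begin{theorem}\label{thm:plane}
Assertion (i) of Theorem \ref{thm:main} holds for $d=2$, with a matrix of the form $a=\operatorname{diag}(1+p(x,y),1)$.
\end{theorem}

The case $d>2$ follows with $a=\operatorname{diag}(1+p(x_1,y),1,\dots,1)$ and the set $F\times\R^{d-2}$, because the components $(X^1,Y)$ of any solution would solve the planar equation.

We first construct $p$. Fix a real function $\Psi\in\mathcal C_c^\infty((1,2))$ with $\int\Psi=\frac12$, and put
\[
\psi=\Psi''-4\Psi,\qquad \chi(y)=e^y\psi(y),\qquad \Xi(y)=\int_y^\infty(s-y)\psi(s)\diff s .
\]
Then $\Xi''=\psi$, $\Xi'(0)=2$, and $\Xi=0$ on $[2,\infty)$.

Given a small constant $c_0>0$, we choose frequencies $1=\lambda_0<\lambda_1<\dots$ and set $\eps_j=c_0\,\omega(1/\lambda_j)$. We do this in such a way that the positive integers split into consecutive finite blocks $J_1,J_2,\dots$ with
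\begin{equation}\label{eq:blocks}
\frac{\lambda_j}{\lambda_{j-1}}\ge2^k\quad\text{and}\quad\eps_j\le2^{-k}\quad\text{for }j\in J_k,\qquad\quad \sigma_k:=\sum_{j\in J_k}\eps_j^2\ge2^k .
\end{equation}
To see that this is possible, start $J_k$ with a sufficiently large frequency $\lambda$ and continue with the constant ratio $2^k$. The last condition is met after finitely many steps, because
\[
\sum_{l\ge0}\omega\big(2^{-kl}/\lambda\big)^2\ge\frac1{k\log2}\int_0^{1/\lambda}\omega(r)^2\,\frac{\diff r}r=\infty .
\]
Now define
\[
p=\sum_{j\ge1}p_j,\qquad p_j(x,y)=\eps_j\cos(\lambda_jx)\,\chi(\lambda_jy).
\]
The $p_j$ have disjoint supports, and $p$ is smooth for $y>0$ and vanishes for $y=0$. As $\omega$ is non-decreasing and concave,
\[
|p_j(z)-p_j(z')|\le C\eps_j\min\{1,\lambda_j|z-z'|\}\le Cc_0\,\omega(|z-z'|),
\]
with $C$ depending only on $\chi$. At most two indices contribute to $p(z)-p(z')$. We may therefore fix $c_0$, before choosing the frequencies, so that $|p|\le\delta$ and $|p(z)-p(z')|\le\omega(|z-z'|)$.

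In the two lemmas below, $b\colon\R\to[-1,1]$ is an arbitrary Borel function. The measures $\mu$ and $\rho$ belong to a weak solution on $[0,T]$ with $T\le1$, and $\tau=T$. Since $a_{22}=1$, formula \eqref{eq:Skor} shows that $Y$ is a reflected Brownian motion with generator $\partial_y^2$. In particular, $Y_t$ has a density bounded by $(\pi t)^{-1/2}$. It follows that
\begin{equation}\label{eq:marginal}
0<\rho(\R)\le2,\qquad \int f(y)\diff\mu\le2\int_0^\infty f(y)\diff y\quad\text{for all Borel }f\ge0 .
\end{equation}
For the rest of this subsection, $C$ denotes constants which depend only on $\Psi$ and on the cut-off function $\theta$ fixed below. For $g\in\mathcal C_b^2(\R;\C)$ we write
\[
[g]_j=\frac{\|g'\|_\infty}{\lambda_j}+\frac{\|g''\|_\infty}{\lambda_j^2}.
\]
The first lemma computes the bias produced by a single scale.

\begin{lemma}\label{lem:one}
For $j\in J_k$ and $g\in\mathcal C_b^2(\R;\C)$,
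\[
\Big|\int g\,\big((1-ib)e^{i\lambda_jx}-\eps_j\big)\diff\rho\Big|\le C\|g\|_\infty\Big(2^{-k}\eps_j+\frac1{\lambda_j}\Big)+C[g]_j .
\]
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_j$ and $\eps=\eps_j$, and let
\[
v(x,y)=e^{ix-y}+\frac\eps2\big(\Psi(y)e^{2ix}+\Xi(y)\big).
\]
This function and its first two derivatives are bounded by $Ce^{-y}$. We have
\[
\Delta v=\frac\eps2\psi(y)(e^{2ix}+1)=\eps\chi(y)\cos(x)\,e^{ix-y}.
\]
Hence the terms of first order in $\eps$ cancel in
\[
\Delta v+\eps\chi(y)\cos(x)\,\partial_x^2v=-2\eps^2\chi(y)\Psi(y)\cos(x)\,e^{2ix}.
\]
On the boundary, $\partial_yv=-e^{ix}+\eps$ and $\partial_xv=ie^{ix}$. The test function $u(x,y)=\lambda^{-1}g(x)v(\lambda x,\lambda y)$ therefore satisfies $|u|\le C\|g\|_\infty/\lambda$ and
\begin{align*}
\big|\cB u+g\,\big((1-ib)e^{i\lambda x}-\eps\big)\big|&\le C[g]_j,\\
|\cL u|&\le C\lambda e^{-\lambda y}\Big([g]_j+\|g\|_\infty\,\eps^2+\|g\|_\infty\sum_{l\ne j}|p_l|\Big).
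\end{align*}
By \eqref{eq:marginal} we have $\int\lambda e^{-\lambda y}\diff\mu\le2$, and $\eps^2\le2^{-k}\eps$ by \eqref{eq:blocks}. In view of \eqref{eq:Ito}, it remains to estimate the terms with $l\neq j$.

If $l>j$, then $\eps_l\le\eps$ and $p_l$ is supported in $\{y\le2/\lambda_l\}$. Thus
\[
\int\lambda e^{-\lambda y}|p_l|\diff\mu\le C\eps\,\frac{\lambda}{\lambda_l}.
\]
If $l<j$, then $\eps_l\le\eps\lambda/\lambda_l$ by concavity, and $p_l$ is supported in $\{y\ge1/\lambda_l\}$. Thus
\[
\int\lambda e^{-\lambda y}|p_l|\diff\mu\le C\eps\,\frac\lambda{\lambda_l}\,e^{-\lambda/\lambda_l}\le C\eps\,\frac{\lambda_l}{\lambda}.
\]
By \eqref{eq:blocks}, these bounds sum to at most $C2^{-k}\eps$.
\end{proof}

We next sum over the scales of one block. The sum has to be bounded, since it will be tested against the indicator function of a Borel set. For this reason we stop it smoothly when it becomes large. Fix $\theta\in\mathcal C_c^\infty(\C;[0,1])$ with $\theta(\zeta)=1$ for $|\zeta|\le1$ and $\theta(\zeta)=0$ for $|\zeta|\ge2$.

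Let $k$ be fixed, write $J_k=\{j_0+1,\dots,j_1\}$, and set $w_j=\eps_j/\sigma_k$. Then
\begin{equation}\label{eq:weights}
w_j\le4^{-k},\qquad\sum_{j\in J_k}w_j\eps_j=1,\qquad\sum_{j\in J_k}w_j^2=\frac1{\sigma_k}\le2^{-k}.
\end{equation}
Define smooth functions on $\R$ by $S_{j_0}=0$ and
\[
S_j=S_{j-1}+w_j\,\theta(S_{j-1})\big(e^{i\lambda_jx}-\eps_j\big),\qquad j\in J_k,
\]
and put
\[
f_k=S_{j_1},\qquad q_k=\sum_{j\in J_k}w_j\eps_j\,\theta(S_{j-1}).
\]
The increments of $S_j$ have modulus at most $2w_j\le1$, and they vanish where $|S_{j-1}|\ge2$. Hence $|f_k|\le3$. Also $0\le q_k\le1$. These functions do not depend on $b$ or on the solution.

\begin{lemma}\label{lem:many}
The functions $f_k$ and $q_k$ have the following properties.
\begin{enumerate}
\item[(a)] For every $\varphi\in L^1(\rho)$ we have $\int\varphi\,\big((1-ib)f_k-ibq_k\big)\diff\rho\to0$ as $k\to\infty$.
\item[(b)] If $b=0$ holds $\rho$-almost everywhere, then $\int\big(|f_k|^2+1-q_k\big)\diff\rho\le C2^{-k}$.
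\item[(c)] For every $\varphi\in L^1(\R)$ we have $\int\varphi\,(f_k+q_k)\diff x\to0$ as $k\to\infty$. This does not presuppose the existence of a solution.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $k$ is larger than a fixed constant. Let $\gamma_j=[S_{j-1}]_j$ for $j\in J_k$, so that $\gamma_{j_0+1}=0$. If $\gamma_j\le1$, the chain rule gives
\begin{equation}\label{eq:chain}
[G(S_{j-1})]_j\le C_G\,\gamma_j\qquad\text{for every }G\in\mathcal C_c^\infty(\C;\C).
\end{equation}
It follows that $[S_j]_j\le\gamma_j+Cw_j$. For large $k$ we obtain
\[
\gamma_{j+1}\le2^{-k}[S_j]_j\le\tfrac12(\gamma_j+w_j).
\]
By induction $\gamma_j\le1$ throughout the block, and the triangle inequality in $\ell^2$ gives $\sum\gamma_j^2\le\sum w_j^2$. From \eqref{eq:weights}, the bound $\lambda_j\ge2^j$ and the Cauchy--Schwarz inequality we conclude that
\begin{equation}\label{eq:errors}
\sum_{j\in J_k}w_j\Big(2^{-k}\eps_j+\frac1{\lambda_j}+\gamma_j\Big)\le3\cdot2^{-k}.
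\end{equation}

\underline{(a):} Since $f_k$ and $q_k$ are uniformly bounded, it suffices to consider $\varphi\in\mathcal C_c^2(\R)$. By definition $f_k+q_k=\sum_{j\in J_k}w_j\theta(S_{j-1})e^{i\lambda_jx}$, and so
\[
(1-ib)f_k-ibq_k=(1-ib)(f_k+q_k)-q_k=\sum_{j\in J_k}w_j\,\theta(S_{j-1})\big((1-ib)e^{i\lambda_jx}-\eps_j\big).
\]
Apply Lemma \ref{lem:one} to $g=\varphi\,\theta(S_{j-1})$. By \eqref{eq:chain} we have $[g]_j\le C_\varphi(\gamma_j+1/\lambda_j)$. Hence \eqref{eq:errors} bounds the integral in (a) by $C_\varphi2^{-k}$.

\underline{(b):} With $g_j=\overline{S_{j-1}}\,\theta(S_{j-1})$ we have
\[
|S_j|^2-|S_{j-1}|^2\le2w_j\operatorname{Re}\big[g_j\,(e^{i\lambda_jx}-\eps_j)\big]+4w_j^2 .
\]
Here $|g_j|\le2$ and $[g_j]_j\le C\gamma_j$. We integrate with respect to $\rho$, use Lemma \ref{lem:one} and sum over $j$. By \eqref{eq:weights} and \eqref{eq:errors}, this gives $\int|S_j|^2\diff\rho\le C2^{-k}$ for every $j\in J_k$. The bound for $f_k$ is the case $j=j_1$. The bound for $q_k$ follows from
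\[
1-q_k=\sum_{j\in J_k}w_j\eps_j\big(1-\theta(S_{j-1})\big)\le\sum_{j\in J_k}w_j\eps_j|S_{j-1}|^2 .
\]

\underline{(c):} Again we may take $\varphi\in\mathcal C_c^2(\R)$. An integration by parts gives
\[
\Big|\int\varphi\,\theta(S_{j-1})e^{i\lambda_jx}\diff x\Big|\le C_\varphi\Big(\gamma_j+\frac1{\lambda_j}\Big).
\]
Multiply by $w_j$, sum over $j\in J_k$ and use \eqref{eq:errors}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Define
\[
F_k=\Big\{x\in\R:\ |f_k(x)|\le\frac\delta8,\ q_k(x)\ge\frac12\Big\},\qquad F=\bigcup_{l\ge1}\,\bigcap_{k\ge l}F_k .
\]
On $F_k$ we have $\operatorname{Re}(f_k+q_k)\ge\frac14$. Lemma \ref{lem:many}(c) with $\varphi=\one_{F\cap[-R,R]}$ and Fatou's lemma show that $F$ has Lebesgue measure zero.

Let $b=\delta\one_F$ and suppose that there is a weak solution on $[0,T]$. We may assume that $T\le1$. On $F\cap F_k$ we have
\[
-\operatorname{Im}\big[(1-ib)f_k-ibq_k\big]\ge\delta q_k-2|f_k|\ge\frac\delta4 .
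\]
Every point of $F$ lies in $F_k$ for all large $k$, and the expression on the left is uniformly bounded. Lemma \ref{lem:many}(a) with $\varphi=\one_F$ and Fatou's lemma therefore give $\rho(F)=0$.

This means that $b=0$ holds $\rho$-almost everywhere. By Lemma \ref{lem:many}(b) and Chebyshev's inequality,
\begin{equation}\label{eq:Cheb}
\rho(\R\setminus F_k)\le C\delta^{-2}2^{-k}.
\end{equation}
The Borel--Cantelli lemma yields $\rho(\R\setminus F)=0$. Thus $\rho=0$, which contradicts \eqref{eq:marginal}.
\end{proof}

\begin{remark}
Non-existence already occurs for a reflection field which is normal outside a closed null set. Let $F^*=\bigcap_{k\ge l}F_k$ and $b=\delta\one_{F^*}$. For a solution on $[0,1]$ the proof above gives $\rho(F^*)=0$, and then \eqref{eq:Cheb} gives $\rho(\R)\le C\delta^{-2}2^{-l}$. If $z_0\in\partial H$, then $\rho(\R)=2/\sqrt\pi$. For large $l$ there is thus no solution on $[0,1]$ which starts on the boundary.
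\end{remark}

\begin{remark}
Estimate \eqref{eq:Cheb} also applies to the normally reflected diffusion with the same matrix $a$. Its local time is therefore carried by the null set $F$, which is why the values of $b$ on $F$ matter. This process would count as a solution if $b(x)$ were replaced by the set of all limit points of $b$ at $x$. Theorem \ref{thm:main} concerns equation \eqref{eq:SDE} itself, without such a relaxation.
\end{remark}

\subsection{A Krylov Estimate on the Boundary}

We now show that under the square Dini condition the local time cannot concentrate on small sets. The bound does not involve any regularity of $b$.

\begin{theorem}\label{thm:Krylov}
Assume \eqref{eq:ell}, \eqref{eq:Dini} and \eqref{eq:bdry}, and let $\rho$ belong to a weak solution stopped at $\tau_R$. Then for all $K>1$ and all Borel functions $g\colon\R^n\to[0,1]$,
\begin{equation}\label{eq:Krylov}
\int g\diff\rho\le K\|g\|_{L^1(B_R)}+\frac C{\log K},
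\end{equation}
where $C$ depends only on $d$, $\Lambda$, $\omega$ and $R$.
\end{theorem}

Throughout this subsection the constants depend only on these quantities, and we assume that $\rho\ne0$. Let $P_r(x)=c_nr(r^2+|x|^2)^{-(n+1)/2}$ be the Poisson kernel, and set
\[
h(\cdot,r)=P_r*\rho,\qquad V(\cdot,r)=P_r*(b\rho),\qquad\beta=\frac Vh,\qquad E=\frac{|V|^2}h .
\]
Thus $\beta(x,r)$ is an average of $b$ with respect to $\rho$, and $|\beta|\le\Lambda$. We write $\nabla h$ for the gradient in $(x,r)$. The explicit form of $P_r$ gives
\begin{equation}\label{eq:trivial}
r|\nabla h|\le Ch .
\end{equation}
With $N=d\Lambda^2\ge n+1$ as in Lemma \ref{lem:barrier}, we also introduce
\[
h^*(x,s)=\int\frac{s^{N+1-n}}{(s+|x-x'|)^{N+1}}\diff\rho(x')
\]
and the three error terms
\begin{align*}
Q_1(\cdot,r)&=P_{r/2}*E(\cdot,r/2)-E(\cdot,r),\\
Q_2(x,r)&=\int_r^\infty\omega(s)^2\,h^*(x,s)\,\frac{r\diff s}{s^2},\\
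Q_3(x,r)&=\int\frac{r}{(r+|z-(x,0)|)^n}\diff|\nu|(z).
\end{align*}
They account for the oscillation of $b$, the oscillation of $a$, and the initial and terminal positions, respectively.

\begin{lemma}\label{lem:gradient}
We have $Q_1\ge0$ and
\[
\frac{r^2|\nabla h|^2}{h}\le C(Q_1+Q_2+Q_3)\qquad\text{on }\R^n\times(0,\infty).
\]
\end{lemma}

\begin{proof}
Fix $(x_0,r)$, and let $A=a(x_0,0)$, $\beta_0=\beta(x_0,r)$ and $t=|z-(x_0,0)|$. Each component of $r\nabla h(x_0,r)$ has the form $\int\phi\diff\rho$, where
\[
\phi(x)=(2\pi)^{-n}\int r\,m(\xi)\,e^{i\xi\cdot(x-x_0)-r|\xi|}\diff\xi
\]
and $m(\xi)$ is one of $-i\xi_1,\dots,-i\xi_n,-|\xi|$. We solve the oblique derivative problem with frozen coefficients $A$, $\beta_0$ and boundary datum $\phi$.

Identify $\xi$ with $(\xi,0)\in\R^d$ and put
\[
\kappa(\xi)=\frac{i\,\xi\cdot Ae_d+\sqrt{A_{dd}\,\xi\cdot A\xi-(\xi\cdot Ae_d)^2}}{A_{dd}} .
\]
The function $\kappa$ is smooth away from the origin and homogeneous of degree one, and $\operatorname{Re}\kappa\ge\Lambda^{-2}|\xi|$. Moreover, $e^{i\xi\cdot x-\kappa(\xi)y}$ is annihilated by $\sum A_{ij}\partial_i\partial_j$. Hence
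\[
u(x,y)=(2\pi)^{-n}\int\frac{r\,m(\xi)}{i\beta_0\cdot\xi-\kappa(\xi)}\,e^{i\xi\cdot(x-x_0)-r|\xi|-\kappa(\xi)y}\diff\xi
\]
is smooth on $H$ and satisfies $\sum A_{ij}\partial_i\partial_ju=0$ in $H$ and $\partial_yu+\beta_0\cdot\nabla_xu=\phi$ on $\partial H$.

To estimate $u$ we recall a standard fact. Let $l\ge0$ and $L>0$, and suppose that the derivatives of order $\alpha$ of a symbol are bounded by $C_\alpha|\xi|^{l-|\alpha|}e^{-cL|\xi|}$. Then its inverse Fourier transform is bounded by $C(L+|x|)^{-n-l}$. Indeed, integration by parts bounds the contribution of $|\xi|\approx2^j$ by $C2^{j(n+l)}(1+2^jL+2^j|x|)^{-n-l-1}$, and we can sum over $j\in\mathbb Z$. With $L=r+y$ we obtain
\begin{equation}\label{eq:decay}
|\nabla^lu|\le Cr(r+t)^{-n-l},\qquad l=0,1,2 .
\end{equation}
Splitting off the factor $e^{-r|\xi|/2}$, we obtain in the same way
\begin{equation}\label{eq:factor}
\nabla_xu(\cdot,0)=P_{r/2}*G,\qquad |G(x)|\le CP_{r/2}(x-x_0).
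\end{equation}
We insert $u$ into \eqref{eq:Ito}. By \eqref{eq:bdry} and \eqref{eq:decay},
\begin{equation}\label{eq:three}
\Big|\int\phi\diff\rho\Big|\le I_1+CI_2+CQ_3,
\end{equation}
where
\[
I_1=\Big|\int(b-\beta_0)\cdot\nabla_xu\diff\rho\Big|,\qquad I_2=\int\frac{r\,\omega(t)}{(r+t)^{n+2}}\diff\mu .
\]
Here and below, $h$ and $Q_i$ without arguments are evaluated at $(x_0,r)$.

\underline{$I_1$:} From \eqref{eq:factor} we get
\[
I_1\le C\int P_{r/2}(x-x_0)\,|\beta(x,r/2)-\beta_0|\,h(x,r/2)\diff x .
\]
Expanding the square and using $P_{r/2}*P_{r/2}=P_r$, we find
\[
\int P_{r/2}(x-x_0)\,|\beta(x,r/2)-\beta_0|^2\,h(x,r/2)\diff x=Q_1 .
\]
Hence $Q_1\ge0$, and $I_1\le C(hQ_1)^{1/2}$ by the Cauchy--Schwarz inequality.

\underline{$I_2$:} Multiply the inequality of Lemma \ref{lem:barrier} by $r\,\omega(s)s^{N-n-1}$ and integrate over $s>r$. On the left, the range $r+t\le s\le2(r+t)$ alone contributes at least $cI_2$. On the right we use $s^{N-n-1}\le(s+t)^{N-n-1}$ and the boundedness of $\omega$ in the term with $\nu$. This gives
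\[
I_2\le C\int_r^\infty\omega(s)\,h^*(x_0,s)\,\frac{r\diff s}{s^2}+CQ_3 .
\]
The same elementary bound shows that
\[
\int_r^\infty h^*(x_0,s)\,\frac{r\diff s}{s^2}\le\int\!\!\int_r^\infty\frac{r\diff s}{(s+t)^{n+2}}\diff\rho\le Ch .
\]
By the Cauchy--Schwarz inequality, $I_2\le C(hQ_2)^{1/2}+CQ_3$.

Returning to \eqref{eq:three}, we have proved that
\[
r|\nabla h|\le C\big(h(Q_1+Q_2)\big)^{1/2}+CQ_3 .
\]
If the first term on the right is the larger one, we square this inequality. Otherwise we multiply it by \eqref{eq:trivial}. In both cases the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Krylov}]
We first show that
\begin{equation}\label{eq:Fisher}
\int_0^1\!\int_{\R^n}\frac{r^2|\nabla h|^2}h\diff x\,\frac{\diff r}r\le C .
\end{equation}
For $|x|>2R$ we have $h\le Cr|x|^{-n-1}$, so this region is handled by \eqref{eq:trivial}. On $B_{2R}$ we use Lemma \ref{lem:gradient} and integrate the three terms separately.

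The function $e(r)=\int E(x,r)\diff x$ takes values in $[0,\Lambda^2R]$. For $0<r_0<1$ we therefore have
\[
\int_{r_0}^1\!\int Q_1\diff x\,\frac{\diff r}r=\int_{r_0}^1\big(e(r/2)-e(r)\big)\frac{\diff r}r\le\int_{r_0/2}^{r_0}e(r)\,\frac{\diff r}r\le\Lambda^2R .
\]
Next, $\int h^*(x,s)\diff x\le C$ for all $s$, and hence by \eqref{eq:Dini}
\[
\int_0^1\!\int Q_2\diff x\,\frac{\diff r}r\le C\int_0^\infty\omega(s)^2\min\{s,1\}\,\frac{\diff s}{s^2}\le C .
\]
Finally, $\int_{B_{2R}}Q_3\diff x\le Cr\log(2+R/r)$, which is integrable with respect to $\diff r/r$ on $(0,1)$. This proves \eqref{eq:Fisher}.

We now use the classical Hardy--Stein computation. Let $\Phi(s)=(1+s)\log(1+s)$ and $\mathcal H(r)=\int\Phi(h(x,r))\diff x$. The function $h$ is harmonic, and together with its derivatives it is $O(|x|^{-n-1})$ locally uniformly in $r>0$. Therefore
\[
\mathcal H''(r)=\int\Delta\big[\Phi(h)\big]\diff x=\int\frac{|\nabla h|^2}{1+h}\diff x .
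\]
Since $h(\cdot,1)\le C$ and $\int h(x,1)\diff x\le R$, estimate \eqref{eq:trivial} shows that $\mathcal H(1)+|\mathcal H'(1)|\le C$. By Taylor's formula and \eqref{eq:Fisher},
\[
\mathcal H(r_0)=\mathcal H(1)-(1-r_0)\mathcal H'(1)+\int_{r_0}^1(r-r_0)\mathcal H''(r)\diff r\le C,\qquad0<r_0<1 .
\]
Let $g\in\mathcal C_c(\R^n;[0,1])$. Distinguishing the regions $h\le K$ and $h>K$, we obtain
\[
\int g(x)h(x,r_0)\diff x\le K\|g\|_{L^1}+\frac C{\log K}.
\]
As $r_0\to0$ the left-hand side tends to $\int g\diff\rho$. For a Borel function $g$, approximate $g\one_{B_R}$ in $L^1(\rho+\diff x)$ by functions in $\mathcal C_c(\R^n;[0,1])$. This yields \eqref{eq:Krylov}.
\end{proof}

If $A$ is a null set, we take $g=\one_A$ and let first $K$, and then $R$ and $T$, tend to infinity. This proves the last assertion of Theorem \ref{thm:main}(ii).

\subsection{Existence under the Square Dini Condition}

It remains to construct solutions. We follow the scheme of \cite[Section 2.6]{Kry80}, with Theorem \ref{thm:Krylov} taking care of the boundary term.

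\begin{theorem}\label{thm:exist}
Assume \eqref{eq:ell}, \eqref{eq:Dini} and \eqref{eq:bdry}. Then \eqref{eq:SDE} has a weak solution on $[0,\infty)$ for every $z_0\in H$.
\end{theorem}

\begin{proof}
Extend $a$ to $\R^d$ by $a(x,-y)=a(x,y)$, and let $a_k$ and $b_k$ be standard mollifications of $a$ and $b$ at scale $1/k$. They satisfy \eqref{eq:ell} and converge to $a$ and $b$ almost everywhere.

The matrices $a_k$ also satisfy \eqref{eq:bdry} with $C\omega$ in place of $\omega$, where $C$ is independent of $k$. To see this, let $z'\in\partial H$ and $t=|z-z'|$. If $t\ge1/k$, comparison with $a(z')$ gives $|a_k(z)-a_k(z')|\le\omega(2t)+\omega(t)\le3\omega(t)$. If $t<1/k$, we use that $|\nabla a_k|\le Ck\,\omega(1/k)$ within distance $1/k$ of $z'$, and that $kt\,\omega(1/k)\le\omega(t)$.

When $\sqrt{2a}$ and $b$ are bounded and Lipschitz and $a_{dd}$ is bounded away from zero, equation \eqref{eq:SDE} has a weak solution by Watanabe's theorem, see \cite[Theorem IV.7.2]{IW89}. Let $(Z^k,\ell^k)$ be a solution for $a_k$ and $b_k$, and write
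\[
Z^k=z_0+M^k+(D^k,\ell^k),\qquad D^k_t=\int_0^tb_k(X^k_s)\diff\ell^k_s .
\]
The laws of the martingales $M^k$ are tight by \eqref{eq:ell}. By \eqref{eq:Skor} and the bound $|D^k_t-D^k_s|\le\Lambda|\ell^k_t-\ell^k_s|$, so are the laws of $(Z^k,M^k,D^k,\ell^k)$. After passing to a subsequence and changing the probability space, we may assume that these processes converge locally uniformly, almost surely, to some $(Z,M,D,\ell)$. Then $Z=z_0+M+(D,\ell)$. For every bounded continuous $g$ we have, almost surely,
\begin{equation}\label{eq:cont}
\int_0^tg(Z^k_s)\diff\ell^k_s\to\int_0^tg(Z_s)\diff\ell_s .
\end{equation}
The choice $g=y\wedge1$ shows that $\ell$ increases only when $Y=0$.

Fix $T>0$ and $R>|z_0|+1$. Let $\Omega^k_R=\{\sup_{t\le T}|Z^k_t|<R\}$, and let $\Omega_R$ be the corresponding event for $Z$. By Theorem \ref{thm:Krylov} and Lemma \ref{lem:interior}, all Borel functions $g$ and $f$ with values in $[0,1]$ satisfy
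\begin{align}
\E\Big[\one_{\Omega^k_R}\int_0^Tg(X^k_t)\diff\ell^k_t\Big]&\le K\|g\|_{L^1(B_R)}+\frac C{\log K},\label{eq:unif1}\\
\E\Big[\one_{\Omega^k_R}\int_0^Tf(Z^k_t)\diff t\Big]&\le C(1+\eta^{-2})\|f\|_{L^d(B_R)}+C\eta,\label{eq:unif2}
\end{align}
with $C$ independent of $k$. The same bounds hold for $(Z,\ell)$ and $\Omega_R$. For continuous functions this follows from Fatou's lemma, because $\one_{\Omega_R}\le\liminf\one_{\Omega^k_R}$. For Borel functions it then follows by approximation.

For $t\le T$ and a fixed index $l$ we write
\begin{align*}
D^k_t-\int_0^tb(X)\diff\ell&=\int_0^t(b_k-b_l)(X^k)\diff\ell^k+\Big(\int_0^tb_l(X^k)\diff\ell^k-\int_0^tb_l(X)\diff\ell\Big)\\
&\qquad+\int_0^t(b_l-b)(X)\diff\ell .
\end{align*}
The middle term tends to zero as $k\to\infty$ by \eqref{eq:cont}. On $\Omega^k_R\cap\Omega_R$, estimate \eqref{eq:unif1} bounds the expected moduli of the other two terms by
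\[
K\|b_k-b_l\|_{L^1(B_R)}+K\|b_l-b\|_{L^1(B_R)}+\frac C{\log K}.
\]
By tightness, the probability of the complement of $\Omega^k_R\cap\Omega_R$ tends to zero as $R\to\infty$, uniformly in $k$. Letting $k$, $l$, $K$ and $R$ tend to infinity in this order, we conclude that $D_t=\int_0^tb(X_s)\diff\ell_s$.

The same argument with \eqref{eq:unif2} shows that $\int_0^ta_k(Z^k_s)\diff s\to\int_0^ta(Z_s)\diff s$ in probability. These integrals are uniformly bounded, and $M^k_t$ is bounded in $L^4$. The martingale property therefore passes to the limit: the processes $M$ and $M^iM^j-2\int_0^\cdot a_{ij}(Z_s)\diff s$ are martingales for the filtration generated by $(Z,M,\ell)$. By L\'evy's characterisation, $W=\int_0^\cdot(2a(Z_s))^{-1/2}\diff M_s$ is a Brownian motion, and \eqref{eq:SDE} holds.
\end{proof}

\begin{thebibliography}{BCMR17}

\bibitem[Anu82]{Anu82} S.~V. Anulova. On stochastic differential equations with boundary conditions in a half-plane. \emph{Math. USSR-Izv.}, 18:423--437, 1982.

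\bibitem[BCMR17]{BCMR17} K.~Burdzy, Z.-Q. Chen, D.~Marshall, and K.~Ramanan. Obliquely reflected Brownian motion in nonsmooth planar domains. \emph{Ann. Probab.}, 45:2971--3037, 2017.

\bibitem[CFK81]{CFK81} L.~A. Caffarelli, E.~B. Fabes, and C.~E. Kenig. Completely singular elliptic-harmonic measures. \emph{Indiana Univ. Math. J.}, 30:917--924, 1981.

\bibitem[CMP20]{CMP20} P.-E. Chaudru de Raynal, S.~Menozzi, and E.~Priola. Weak well-posedness of multidimensional stable driven SDEs in the critical case. arXiv:2001.04211, 2020.

\bibitem[Cos92]{Cos92} C.~Costantini. The Skorohod oblique reflection problem in domains with corners and application to stochastic differential equations. \emph{Probab. Theory Related Fields}, 91:43--70, 1992.

\bibitem[DI93]{DI93} P.~Dupuis and H.~Ishii. SDEs with oblique reflection on nonsmooth domains. \emph{Ann. Probab.}, 21:554--580, 1993.

\bibitem[FJK84]{FJK84} E.~B. Fabes, D.~S. Jerison, and C.~E. Kenig. Necessary and sufficient conditions for absolute continuity of elliptic-harmonic measure. \emph{Ann. of Math. (2)}, 119:121--141, 1984.

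\bibitem[IW89]{IW89} N.~Ikeda and S.~Watanabe. \emph{Stochastic Differential Equations and Diffusion Processes}. North-Holland, second edition, 1989.

\bibitem[Kry80]{Kry80} N.~V. Krylov. \emph{Controlled Diffusion Processes}. Springer, 1980.

\bibitem[LS84]{LS84} P.-L. Lions and A.-S. Sznitman. Stochastic differential equations with reflecting boundary conditions. \emph{Comm. Pure Appl. Math.}, 37:511--537, 1984.

\bibitem[MMS82]{MMS82} L.~Modica, S.~Mortola, and S.~Salsa. A nonvariational second order elliptic operator with singular elliptic measure. \emph{Proc. Amer. Math. Soc.}, 84:225--230, 1982.

\bibitem[N\"O10]{NO10} K.~Nystr\"om and T.~\"Onskog. The Skorohod oblique reflection problem in time-dependent domains. \emph{Ann. Probab.}, 38:2170--2223, 2010.

\bibitem[RS97]{RS97} A.~Rozkosz and L.~S{\l}omi\'nski. On stability and existence of solutions of SDEs with reflection at the boundary. \emph{Stochastic Process. Appl.}, 68:285--302, 1997.

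\bibitem[SV71]{SV71} D.~W. Stroock and S.~R.~S. Varadhan. Diffusion processes with boundary conditions. \emph{Comm. Pure Appl. Math.}, 24:147--225, 1971.

\bibitem[SWZ20]{SWZ20} A.~Spener, F.~Weber, and R.~Zacher. The fractional Laplacian has infinite dimension. \emph{Comm. Partial Differential Equations}, 45:57--75, 2020.

\bibitem[Wat71]{Wat71} S.~Watanabe. On stochastic differential equations for multi-dimensional diffusion processes with boundary conditions. \emph{J. Math. Kyoto Univ.}, 11:169--180, 1971.

\bibitem[Zyg59]{Zyg59} A.~Zygmund. \emph{Trigonometric Series}, Vol.~I. Cambridge University Press, second edition, 1959.

\end{thebibliography}

\end{document}
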